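# Sharp Kernel Bounds for Renormalized Translation-Invariant Nelson Semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove matching pointwise upper and lower bounds on the momentum space kernels of the semigroups generated by the ultraviolet-renormalized non- and semi-relativistic Nelson Hamiltonians at fixed total momentum. They hold for every coupling strength and all momenta, with constants that are only exponential in the boson number. This gives a sharp quantitative form of ergodicity with respect to the Fröhlich cone. As an application, we determine, up to scaling, all coherent states whose projection is dominated by the semigroup.

## 1. Introduction

A positivity improving operator has a strictly positive matrix element between any two non-zero positive vectors. The definition does not say how large this matrix element is. For heat semigroups on Euclidean space, the question is answered by two-sided Gaussian kernel bounds. In this article, we answer it for two semigroups on Fock space.

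We consider the non-relativistic Nelson model in three dimensions [Nel64, Can71] and the semi-relativistic Nelson model in two dimensions [Slo74, HM23], at fixed total momentum and without ultraviolet cutoff. With a cutoff, their semigroups improve positivity with respect to the Fröhlich cone by results of Fröhlich [Frö73, Frö74] and Møller [Møl05]. Miyao [Miy19, Miy21] and Lampart [Lam21] removed the cutoff in the non-relativistic case. The work closest to ours is that of Hinrichs and Hiroshima [HH24], whose main theorem gives positivity improvement for both renormalized models.

These statements are qualitative. Quantitative results for the confined Nelson model concern the boson number distribution [BHLMS02] and the spatial decay [HiM25] of ground states. We are not aware of earlier two-sided estimates for the Fock space kernel of either renormalized semigroup.

Theorem 1 below determines the kernel with $n$ emitted or absorbed bosons up to a factor $C^{n+1}$, together with its exponential decay rate in the total momentum. The comparison function is an explicit finite sum of products of energy denominators. In the non-relativistic case it differs from the lowest order of perturbation theory, because the particle can repeatedly pass its recoil to virtual bosons. Theorem 2 extracts the optimal lower bound by coherent states, in which this effect leaves a logarithmic correction. Throughout, the time $t>0$ is arbitrary but fixed, and we do not track how constants depend on it.

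We start from the expansion of the semigroup in boson lines. For vacuum expectations, such expansions are used in [MV20, DS25, Pol26]. Our lower bound rests on a symmetrization in the spirit of the correlation inequalities in [Gin70, FP78]. Our upper bound uses the resummation behind the method of interior boundary conditions [LS19, Lam21]. Apart from textbook facts, the only result we assume is the existence of the renormalized operators.

## 2. Main Results on the Nelson Model

We fix notation in Sections 2.1–2.3 and state our results in Section 2.4. Section 2.5 contains the kernel representation on which the proofs are based.

### 2.1. Fock Space Calculus

A *configuration* $K=(k_1,\dots,k_n)$ is a finite family of momenta in $\mathbb R^d$. Repetitions are allowed, so it always has $n!$ orderings. We write
$$
\#K=n,\qquad \pi(K)=\sum_{k\in K}k,\qquad \omega(K)=\sum_{k\in K}\omega(k),\qquad g^K=\prod_{k\in K}g(k),\qquad \langle k\rangle=1+|k|.
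$$
We identify a vector $\psi$ in the boson Fock space $\mathcal F$ over $L^2(\mathbb R^d)$ with the symmetric function $\psi(K)=\sqrt{n!}\,\psi^{(n)}(k_1,\dots,k_n)$. Then $\|\psi\|^2=\int|\psi(K)|^2\,dK$, where $\int dK=\sum_n\frac1{n!}\int dk_1\cdots dk_n$, and
$$
\int\sum_{k\in K}F(K\setminus k,k)\,dK=\iint F(K,k)\,dk\,dK. \tag{2.1}
$$
The vacuum $\Omega$ is the indicator function of $K=\emptyset$, and the exponential vectors are $\varepsilon(g)(K)=g^K$. The field momentum $P_f$ and the field energy $H_f$ multiply by $\pi(K)$ and $\omega(K)$. For real $g\in L^2(\mathbb R^d)$,
$$
(a(g)\psi)(K)=\int g(q)\psi(K\cup q)\,dq,\qquad (a^\dagger(g)\psi)(K)=\sum_{k\in K}g(k)\psi(K\setminus k).
$$

### 2.2. Nelson Model

Let $\omega(k)=\sqrt{|k|^2+m^2}$. We treat the following cases.

- **(nr)** $d=3$, $\Psi(p)=\frac12|p|^2$ and $m\ge0$.
- **(sr)** $d=2$, $\Psi(p)=\sqrt{|p|^2+M^2}-M$ with $M\ge0$, and $m>0$.

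We fix a coupling constant $\lambda<0$; the opposite sign is obtained by conjugation with $(-1)^{\#K}$. Put $v=|\lambda|\omega^{-1/2}$, $v_\Lambda=v\mathbf 1_{|k|<\Lambda}$ and
$$
H_\Lambda(P)=\Psi(P-P_f)+H_f-a(v_\Lambda)-a^\dagger(v_\Lambda)-E_\Lambda,\qquad E_\Lambda=-\int\frac{v_\Lambda(q)^2}{\Psi(q)+\omega(q)}\,dq .
$$
For every $P\in\mathbb R^d$, there is a selfadjoint lower-semibounded operator $H(P)=H_\infty(P)$ such that
$$
e^{-tH(P)}=\lim_{\Lambda\to\infty}e^{-tH_\Lambda(P)}\quad\text{in norm, for all }t>0. \tag{2.2}
$$
See [Can71, MM18] for (nr), [Slo74, HM23] for (sr), and the summary in [HH24, Section 2.2].

In both cases $\Psi$ is even and non-negative. With $M_0=\frac12$ in (nr) and $M_0=M$ in (sr), it satisfies
$$
\Psi(p+q)+\Psi(p-q)\le2\Psi(p)+2\Psi(q),\qquad |p|-M_0\le\Psi(p)\le1+|p|^2. \tag{2.3}
$$
In (sr), the first inequality holds because it holds for each function $p\mapsto1-\cos(p\cdot x)$, and $\Psi$ is a positive superposition of these by the Lévy–Khintchine formula.

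### 2.3. The Fröhlich Cone

The Fröhlich cone consists of the vectors with $\psi(K)\ge0$ almost everywhere, for which we write $\psi\ge0$. A bounded operator is *positivity preserving* if it leaves this cone invariant. It is *positivity improving* if its matrix elements between non-zero vectors of the cone are strictly positive.

### 2.4. Quantitative Ergodicity of Nelson Semigroups

Take an ordering $(k_1,\dots,k_n)$ of $K$ and a set $B\subset\{1,\dots,n\}$ of *cuts*. Let $\beta(j)$ be the largest element of $B\cup\{0\}$ strictly below $j$, and set
$$
\zeta_j=\langle k_1\rangle+\dots+\langle k_j\rangle,\qquad y_j=k_{\beta(j)+1}+\dots+k_j,\qquad D_j=\zeta_j+\Psi(y_j).
$$
Our comparison function is given by $\Theta(\emptyset)=1$ and
$$
\Theta(K)=\sum_{\text{orderings}}\ \sum_{B\subset\{1,\dots,n-1\}}\ \prod_{b\in B}\frac1{\zeta_b}\ \prod_{j=1}^n\frac1{D_j}. \tag{2.4}
$$
Thus a cut resets the accumulated recoil to zero, at the price $1/\zeta_b$.

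**Theorem 1.** *Consider either model and let $t>0$. There is a measurable function $\kappa\ge0$ such that, for all $P\in\mathbb R^d$ and $\phi,\psi\ge0$,*
$$
\langle\phi,e^{-tH(P)}\psi\rangle=\iiint\phi(K\cup K_0)\,v^K\,e^{-t\omega(K_0)}\kappa\big(P-\pi(K_0);K,K'\big)\,v^{K'}\psi(K'\cup K_0)\,dK\,dK'\,dK_0. \tag{2.5}
$$
*For every $\theta\in(0,1)$, there is a constant $C$, depending only on $t,\theta,\lambda$ and the masses, such that*
$$
C^{-n-1}e^{-(1+\theta)t|P|}\le\frac{\kappa(P;K,K')}{\Theta(K)\,\Theta(K')}\le C^{n+1}e^{-(1-\theta)t|P|} \tag{2.6}
$$
*for all $P$, $K$ and $K'$, where $n=\#K+\#K'$.*

*Remark 2.1.* Keeping only $K_0=\emptyset$ in (2.5) shows that $e^{-tH(P)}$ is positivity improving, which is [HH24, Theorem 1].

For the second result, let
$$
\rho(k)=\langle k\rangle^2\log(e+|k|)\ \text{ in (nr)},\qquad \rho(k)=\langle k\rangle\ \text{ in (sr)}.
$$

**Theorem 2.** *Let $t>0$, $P\in\mathbb R^d$ and $0\le g\in L^2(\mathbb R^d)$. The following are equivalent.*

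1. *There is $c>0$ such that $\langle\phi,e^{-tH(P)}\psi\rangle\ge c\,\langle\phi,\varepsilon(cg)\rangle\langle\varepsilon(cg),\psi\rangle$ for all $\phi,\psi\ge0$.*
2. *There is $C$ such that $g\le Cv/\rho$ almost everywhere.*

*Remark 2.2.* In (sr), $\Theta(K)$ agrees with $\prod_{k\in K}\langle k\rangle^{-1}$ up to a factor $2^{\pm\#K}$. In (nr), it is not comparable to a product, since $\Theta(k)\asymp\langle k\rangle^{-2}$ whereas $\Theta(k,-k)\asymp\langle k\rangle^{-3}$.

*Remark 2.3.* For fixed $n$, inequality (3.1) below shows that $\Theta$ is comparable to its part with $B=\emptyset$. In (nr), however, (2.6) is false if the cuts are omitted. For $n$ copies of a momentum $k\neq0$, that part is at most $2^n/(n!\,|k|^{2n})$, while $\Theta\ge c^n\rho(k)^{-n}$ by (3.13).

### 2.5. Feynman–Kac Formulas

Let $p:[0,t]\to\mathbb R^d$ be a step function with consecutive values $p_0,\dots,p_r$ on intervals of lengths $t_0,\dots,t_r$. For $\Lambda\le\infty$, define
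$$
S(p)=\int_0^t\Psi(p(\sigma))\,d\sigma,\qquad Z_\Lambda[p]=\big\langle\Omega,e^{-t_rH_\Lambda(p_r)}\cdots e^{-t_0H_\Lambda(p_0)}\Omega\big\rangle .
$$
Given lifetimes $s=(s_k)_{k\in K}$, we write $f_K=\sum_{k\in K}k\mathbf 1_{[0,s_k]}$ and $\check f_K(\sigma)=f_K(t-\sigma)$. We set
$$
\kappa_\Lambda(P;K,K')=\int_{[0,t]^{K\cup K'}}e^{-\sum_{k\in K\cup K'}s_k\omega(k)}\,Z_\Lambda\big[P-\check f_K-f_{K'}\big]\,ds, \tag{2.7}
$$
and abbreviate $Z=Z_\infty$, $\kappa=\kappa_\infty$.

Let $\Lambda<\infty$ and expand $e^{-tH_\Lambda(P)}$ into its Dyson series in $a(v_\Lambda)+a^\dagger(v_\Lambda)$. The series converges on vectors with finitely many bosons. Between positive vectors all its terms are non-negative, so they may be rearranged. By Wick's theorem, there are four kinds of bosons:

- those present throughout, forming $K_0$;
- those present initially and absorbed at time $s_k$, forming $K'$;
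- those emitted at time $t-s_k$ and present at the end, forming $K$;
- virtual bosons, which are emitted and later reabsorbed.

We describe a virtual boson by the step function $\xi=q\mathbf 1_{[\sigma,\sigma']}$. Its weight is the finite measure
$$
\mu_\Lambda(d\xi)=v_\Lambda(q)^2e^{-(\sigma'-\sigma)\omega(q)}\mathbf 1_{0<\sigma<\sigma'<t}\,dq\,d\sigma\,d\sigma',
$$
which is symmetric under $\xi\mapsto-\xi$. Let $p$ be $P$ minus the momenta of the non-virtual bosons present at each time. Summing over the virtual bosons then gives $e^{tE_\Lambda}Z^{\mu_\Lambda}[p]$, where
$$
Z^\mu[p]=\sum_{r=0}^\infty\frac1{r!}\int e^{-S(p-\xi_1-\dots-\xi_r)}\,\mu^{\otimes r}(d\xi)
=\mathbb E\Big[e^{\int\cos(\int\xi\cdot dX)\,\mu(d\xi)}\,e^{i\int p\cdot dX}\Big] \tag{2.8}
$$
for any finite symmetric $\mu$. Here $X$ is the Lévy process with symbol $\Psi$, and the second equality follows from $e^{-S(p)}=\mathbb E[e^{i\int p\cdot dX}]$. The two expressions show that
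$$
0\le Z^\mu[p]\le Z^\mu[0]. \tag{2.9}
$$

Applying the same expansion to $Z_\Lambda[p]$ gives $Z_\Lambda[p]=e^{tE_\Lambda}Z^{\mu_\Lambda}[p]$. This proves (2.5) for $H_\Lambda$, with $v_\Lambda$ and $\kappa_\Lambda$ in place of $v$ and $\kappa$.

By (2.2), $Z_\Lambda[p]\to Z[p]$ for every $p$, and $Z[0]>0$. By (2.9) and dominated convergence, $\kappa_\Lambda\to\kappa$ pointwise, and (2.5) holds for bounded $\phi,\psi\ge0$ with finitely many bosons and bounded support. Monotone convergence extends it to the whole cone.

## 3. Two-Sided Bounds on Fock Space Functional Integrals

The proof of (2.6) has three parts.

1. In Section 3.1, we show that the power of $\zeta_b$ paid for a cut is immaterial. This allows the upper and lower bounds to meet.
2. In Section 3.2, we bound $Z[p]$ from below by realizing each cut with a virtual boson.
3. In Section 3.3, we bound products of resolvents from above. There the cuts arise from interaction vertices.

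Constants $c,C>0$ may change from line to line. They do not depend on momenta, lifetimes, boson numbers or $\Lambda$. We write $F\lesssim G$ for $F\le C^{n+1}G$, where $n$ is the total size of the configurations involved.

### 3.1. The Comparison Function

For $\alpha>0$, let $\Theta_\alpha$ be given by (2.4) with $\zeta_b^{-\alpha}$ in place of $\zeta_b^{-1}$.

Given distinct lifetimes, order $K$ so that $s_1>\dots>s_n>s_{n+1}=0$ and put $u_j=s_j-s_{j+1}$. Note that $\sum_ju_j\zeta_j=\sum_ks_k\langle k\rangle$. We define
$$
\mathcal A_K(s)=\min_{B\subset\{1,\dots,n\}}\Big(\sum_{j}u_j\zeta_j+\sum_{j\notin B}u_j\Psi(y_j)+\sum_{b\in B}\log\zeta_b\Big).
$$

**Lemma 3.** *Fix $\alpha,\alpha'>0$. Then*

1. $\Theta_\alpha(K)\lesssim\Theta_{\alpha'}(K)$;
2. $\Theta(K)\lesssim\int_{[0,t]^K}e^{-\alpha\mathcal A_K(s)}\,ds$;
3. $\sum_ks_k\langle k\rangle\le\mathcal A_K(s)\le3\sum_k\big(s_k\langle k\rangle+\log\langle k\rangle\big)$.

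*Proof.* (1) For a non-empty configuration $A$ and $z\ge0$, let
$$
\tau(A;z)=\sum_{\text{orderings}}\prod_j\frac1{z+\zeta_j+\Psi(k_1+\dots+k_j)}=\int_{(0,\infty)^A}e^{-z\max_ks_k-\sum_ks_k\langle k\rangle-\int_0^\infty\Psi(f_A)}\,ds .
$$
By (2.3), the modulus of the exponent for $A\cup A'$ is at most twice the sum of those for $A$ and $A'$. The exponents are homogeneous of degree one in $s$. Rescaling therefore gives
$$
\tau(A;z)\,\tau(A';z)\le2^{\#A+\#A'}\tau(A\cup A';z). \tag{3.1}
$$

Sorting the terms of $\Theta_\alpha$ by the sets of momenta between consecutive cuts, we get
$$
\Theta_\alpha(K)=\sum_{(A_1,\dots,A_r)}\ \prod_{\ell=1}^r\tau(A_\ell;\zeta^{(\ell-1)})\prod_{\ell=1}^{r-1}(\zeta^{(\ell)})^{-\alpha},\qquad \zeta^{(\ell)}=\sum_{k\in A_1\cup\dots\cup A_\ell}\langle k\rangle .
$$
The sum runs over ordered partitions of $K$ into non-empty parts.

Merge $A_{r-1}$ with $A_r$, then $A_{r-3}$ with $A_{r-2}$, and so on. Since $\tau$ decreases in $z$, this costs at most $2^n$ by (3.1). Each surviving cut $\ell$ is followed by a discarded one, and their joint price is at most $(\zeta^{(\ell)})^{-2\alpha}$. Each merged partition has at most $2^n$ preimages. Hence $\Theta_\alpha\le4^n\Theta_{2\alpha}$. As $\Theta_\alpha$ decreases in $\alpha$, iteration proves (1).

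(2) We have
$$
e^{-\alpha\mathcal A_K}\ge2^{-n}\sum_{B\subset\{1,\dots,n-1\}}e^{-\alpha\sum_ju_jD_j}\prod_{b\in B}\zeta_b^{-\alpha}.
$$
Since $D_j\ge j$, the substitution $x_j=u_jD_j/j\ge u_j$ gives
$$
\int_{u\ge0,\ \sum u_j\le t}e^{-\alpha\sum u_jD_j}\,du\ \ge\ \prod_j\frac j{D_j}\int_{x\ge0,\ \sum x_j\le t}e^{-\alpha\sum jx_j}\,dx=\Big(\frac{1-e^{-\alpha t}}\alpha\Big)^n\prod_j\frac1{D_j}.
$$
Summing over orderings and using (1) proves (2).

(3) The first inequality is immediate. For the second, go through $j=1,\dots,n$ and put $j$ into $B$ exactly if $|k_{\beta(j)+1}|+\dots+|k_j|>\sqrt{\zeta_j}$. For $j\notin B$, we then have $\Psi(y_j)\le1+\zeta_j\le2\zeta_j$. For $b\in B$, we have $\zeta_b\le\prod_{\beta(b)<l\le b}\langle k_l\rangle^2$. ∎

### 3.2. Lower Bounds

The next lemma lets us single out a few virtual bosons while the others take care of the renormalization.

**Lemma 4.** *Let $\nu\le\mu$ be finite symmetric measures on the set of virtual bosons, and let $|\nu|$ be the total mass of $\nu$. Then*
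$$
Z^\mu[p]\ge e^{-|\nu|}\,Z^\nu[p]\,Z^\mu[0].
$$

*Proof.* By the arithmetic-geometric mean inequality and (2.3), all step functions $p,\xi$ satisfy
$$
\tfrac12\big(e^{-S(p-\xi)}+e^{-S(p+\xi)}\big)\ge e^{-S(p)}e^{-S(\xi)}.
$$
Reflecting all virtual momenta in (2.8) simultaneously, we obtain $Z^{\mu-\nu}[p]\ge e^{-S(p)}Z^{\mu-\nu}[0]$. The binomial formula gives
$$
Z^\mu[p]=\sum_r\frac1{r!}\int Z^{\mu-\nu}[p-\xi_1-\dots-\xi_r]\,\nu^{\otimes r}(d\xi).
$$
Thus $Z^\mu[p]\ge Z^\nu[p]Z^{\mu-\nu}[0]$. By (2.9), the same identity also gives $Z^\mu[0]\le e^{|\nu|}Z^{\mu-\nu}[0]$. ∎

**Proposition 5 (Pathwise Lower Bound).** *Let $K_1,K_2,K_3$ be configurations, each with distinct lifetimes in $(0,t)$. Let $f_i\in\{\pm f_{K_i},\pm\check f_{K_i}\}$ and $\mathcal A=\mathcal A_{K_1}+\mathcal A_{K_2}+\mathcal A_{K_3}$. Then $p=P+f_1+f_2+f_3$ satisfies*
$$
Z[p]\gtrsim\langle P\rangle^{-C}e^{-t|P|}e^{-C\mathcal A}.
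$$

*Proof.* *Step 1.* We approximate $p$ by a sum of constant pieces.

For each of the three configurations, choose a minimizing set $B$. On $(s_{j+1},s_j)$, the function $f_K-\sum_{b\in B}y_b\mathbf 1_{[0,s_b]}$ vanishes if $j\in B$ and equals $y_j$ otherwise.

Form a list of triples $(Q_i,J_i,W_i)$, $i=1,\dots,r$, with $r\le n+1$. It consists of $(P,[0,t],2+|P|)$ and of $(y_b,[0,s_b],2+\zeta_b)$ for every cut of the three configurations. In the latter triples we apply the same sign and time reflection as in $f_1,f_2,f_3$. Since $\zeta_b\ge\max(b,|y_b|)$,
$$
W_i\ge2+|Q_i|,\qquad\sum_iW_i^{-2}\le2. \tag{3.2}
$$
The definition of $\mathcal A$ and (2.3) give
$$
S\Big(p-\sum_iQ_i\mathbf 1_{J_i}\Big)\le4\mathcal A,\qquad\sum_i|J_i||Q_i|\le t|P|+\mathcal A,\qquad\prod_iW_i\le3^{n+1}\langle P\rangle e^{\mathcal A}. \tag{3.3}
$$

*Step 2.* We realize the pieces by virtual bosons.

Let $\Xi_i$ be the set of $\xi=q\mathbf 1_{[\sigma,\sigma']}$ such that $|q-Q_i|\le W_i^{-2}$ and $\sigma,\sigma'$ lie within $tW_i^{-6}$ of the respective endpoints of $J_i$. Its elements satisfy $\|\xi-Q_i\mathbf 1_{J_i}\|_{L^2}\le3\sqrt t\,W_i^{-2}$. As $S(f)\le t+\|f\|_{L^2}^2$, it follows that
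$$
S(p-\xi_1-\dots-\xi_r)\le8\mathcal A+74t\qquad\text{whenever }\xi_i\in\Xi_i\text{ for all }i. \tag{3.4}
$$

The admissible pairs $(\sigma,\sigma')$ have area between $\frac12t^2W_i^{-12}$ and $4t^2W_i^{-12}$. For the lower bound, contract the triangle $0<\sigma<\sigma'<t$ by the factor $W_i^{-6}$ towards the pair of endpoints of $J_i$. On $\Xi_i$ we have $v(q)^2\ge c/W_i$ and $(\sigma'-\sigma)\omega(q)\le|J_i||Q_i|+C$. Moreover, the integral of $v^2$ over unit balls is uniformly bounded. Hence, for $\Lambda>1+\max_i|Q_i|$,
$$
cW_i^{-2d-13}e^{-|J_i||Q_i|}\le\mu_\Lambda(\Xi_i)\le CW_i^{-2}. \tag{3.5}
$$

*Step 3.* Let $\nu$ be the restriction of $\mu_\Lambda$ to $\bigcup_i(\Xi_i\cup-\Xi_i)$. Then $|\nu|\le C$ by (3.2) and (3.5). We apply Lemma 4 and keep only the $r$-th term of $Z^\nu[p]$. By (3.4),
$$
\frac{Z_\Lambda[p]}{Z_\Lambda[0]}\ge\frac{c\,e^{-8\mathcal A}}{r!}\prod_i\mu_\Lambda(\Xi_i).
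$$
The arithmetic-geometric mean inequality and (3.2) give $1/r!\ge2^{-r}\prod_iW_i^{-2}$. Now insert (3.5) and (3.3), and let $\Lambda\to\infty$. ∎

### 3.3. Upper Bounds

Fix $\theta\in(0,1)$ and put $\delta=\theta/6$, $\gamma=\frac12+\frac1{64}$. For $\Lambda<\infty$ and $p\in\mathbb R^d$, define
$$
L_{p,z}=\Psi(p-P_f)+H_f+z-(1-\theta)|p|,\qquad\mathcal H_{p,z}=H_\Lambda(p)+z-(1-\theta)|p|.
$$
Since $H_f\ge|P_f|$, (2.3) implies
$$
L_{p,z}\ge\theta\big(\Psi(p-P_f)+H_f+z\big)\qquad\text{for }z\ge M_0. \tag{3.6}
$$
The following lemma is proved in Appendix A. It allows the weights to be centered at momenta other than $p$.

**Lemma 6.** *There are $z_0\ge\max(1/\theta,M_0)$ and $C$, independent of $\Lambda$, with the following property. For all $p$ and $z\ge z_0$, we have $\mathcal H_{p,z}\ge1$ and*
$$
\mathcal H_{p,z}^{-1}=L_{p,z}^{-1}+L_{p,z}^{-1}\mathcal T_{p,z}L_{p,z}^{-1}.
$$
*Here $\mathcal T_{p,z}$ is a form on the common domain of the operators $L_{p,z}^\gamma$, and*
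$$
\big\|L_{p'',z''}^{-\gamma}\,\mathcal T_{p,z}\,L_{p',z'}^{-\gamma}\big\|\le C(z')^{-1/8}
$$
*for all $p'$, whenever $z_0\le z'\le z\le z''$ and $|p-p''|\le z''/\delta$.*

Given $p_0\in\mathbb R^d$ and an ordering $(k_1,\dots,k_n)$ of a configuration $Y$, we write
$$
p_j=p_0-k_1-\dots-k_j,\qquad z_j=z_0+\delta\zeta_j\qquad(\zeta_0=0).
$$
We denote the operators with parameters $(p_j,z_j)$ by $\mathcal H_j,L_j,\mathcal T_j$, and set $R_j=L_j^{-1}$.

**Proposition 7 (Resolvent Chains).** *Uniformly in $p_0$ and $\Lambda$,*
$$
\sum_{\text{orderings}}\big\|\mathcal H_n^{-1}\cdots\mathcal H_0^{-1}\big\|\lesssim\Theta(Y).
$$

*Proof.* *Step 1.* Expand every factor by Lemma 6. A term is labelled by the positions $0\le b_1<\dots<b_r\le n$ of its factors $\mathcal T$. With $b_0=0$ and $b_{r+1}=n$, it reads
$$
F_r\mathcal T_{b_r}F_{r-1}\cdots\mathcal T_{b_1}F_0,\qquad F_\ell=\prod_{b_\ell\le j\le b_{\ell+1}}R_j.
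$$
Each $F_\ell$ is a multiplication operator. We write $F_\ell=\sum_iF_{\ell,i}$, where $F_{\ell,i}$ is the restriction to those configurations at which $i$ is the first index minimizing $L_i$ in $[b_\ell,b_{\ell+1}]$. On these configurations, (3.6) and (2.3) give, for all other $j$ in this range,
$$
L_j\ge\tfrac12(L_i+L_j)\ge c\,d_{ij},\qquad d_{ij}:=\zeta_{\max(i,j)}+\Psi(p_i-p_j).
$$
There are at most $2^{2n+1}$ choices of the $b_\ell$ and of indices $i_\ell\in[b_\ell,b_{\ell+1}]$. We fix one of them. Then
$$
F_{\ell,i_\ell}\le w_\ell R_{i_\ell},\qquad w_\ell=\prod_{b_\ell\le j\le b_{\ell+1},\ j\ne i_\ell}\frac C{d_{i_\ell j}}.
$$

*Step 2.* We distribute the remaining resolvents to the factors $\mathcal T$.

If $1\le\ell\le r-1$, the range $[b_\ell,b_{\ell+1}]$ contains an index $j\ne i_\ell$. For this index we use
$$
R_j\le(C/d_{i_\ell j})^{31/32}R_{i_\ell}^{1/32},\qquad d_{i_\ell j}\le3\zeta_{b_{\ell+1}}^2\le Cz_{i_{\ell+1}}^2 .
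$$
This gives
$$
F_{\ell,i_\ell}\le Cw_\ell\,z_{i_{\ell+1}}^{1/16}R_{i_\ell}^{2\gamma}.
$$
If $r\ge1$, the outer factors satisfy $F_{0,i_0}\le w_0R_{i_0}^\gamma$ and $F_{r,i_r}\le Cw_rz_{i_r}^{-1/8}R_{i_r}^\gamma$.

Since $i_{\ell-1}\le b_\ell\le i_\ell$ and $|p_{b_\ell}-p_{i_\ell}|\le\zeta_{i_\ell}\le z_{i_\ell}/\delta$, Lemma 6 gives
$$
\|R_{i_\ell}^\gamma\mathcal T_{b_\ell}R_{i_{\ell-1}}^\gamma\|\le Cz_{i_{\ell-1}}^{-1/8}.
$$
The norm of our term is therefore at most
$$
C^{n+1}\prod_{\ell=0}^rw_\ell\,z_{i_\ell}^{-1/16}. \tag{3.7}
$$
For $r=0$, this bound follows directly from Step 1.

*Step 3.* We compare (3.7) with a term of $\Theta_{1/32}$.

Let $B$ consist of those $b_\ell$ and $i_\ell$ that lie in $\{1,\dots,n-1\}$. Reverse each of the strings $k_{b_\ell+1},\dots,k_{i_\ell}$. This is a bijection of the orderings, and it does not change $\zeta_b$ for $b\in B$.

Let $D_j$ be the denominators of the new ordering with cuts $B$. Then
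$$
D_j=d_{i_\ell j}\quad(i_\ell<j\le b_{\ell+1}),\qquad D_{b_\ell+l}\le d_{i_\ell,\,i_\ell-l}\quad(1\le l\le i_\ell-b_\ell).
$$
Further, $z_{i_\ell}^{-1/16}\le(z_{b_\ell}z_{i_\ell})^{-1/32}$. Hence (3.7) is $\lesssim\prod_{b\in B}\zeta_b^{-1/32}\prod_jD_j^{-1}$. The sum over orderings is thus $\lesssim\Theta_{1/32}(Y)$, and Lemma 3 (1) finishes the proof. ∎

We now return from resolvents to the semigroup.

**Proposition 8.** *We have*
$$
\kappa(0;\emptyset,K)\lesssim\Theta(K) \tag{3.8}
$$
*and*
$$
\kappa(P;K,K')\lesssim e^{-(1-\theta)t|P|}\sum_{A\subset K\cup K'}e^{-\delta t\sum_{k\in A}|k|}\,\Theta(Y_A)\,\Theta(Y_A'), \tag{3.9}
$$
*where $Y_A=(K\setminus A)\cup-(K'\cap A)$ and $Y'_A=(K'\setminus A)\cup-(K\cap A)$.*

*Proof.* It suffices to prove the bounds for $\kappa_\Lambda$, uniformly for large $\Lambda$.

*Step 1.* For $T\ge0$, consider the positive vector
$$
\chi(Y,p_0,T)=\sum_{\text{orderings}}\int_{u\ge0,\ \sum u_j\le T}e^{-(T-\sum u_j)\mathcal H_0}e^{-u_1\mathcal H_1}\cdots e^{-u_n\mathcal H_n}\Omega\,du.
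$$
We claim that, for $\eta>0$,
$$
\|e^{-\eta\mathcal H_0}\chi(Y,p_0,T)\|\lesssim\eta^{-2}\,\Theta(Y). \tag{3.10}
$$
Inserting $e^{-(\eta+x)\mathcal H_0}=\int_x^\infty\mathcal H_0e^{-(\eta+y)\mathcal H_0}\,dy$, we write the vector in (3.10) as $\int_0^\infty\mathcal H_0^2e^{-(\eta+y)\mathcal H_0}\phi_y\,dy$, where
$$
\phi_y=\sum_{\text{orderings}}\mathcal H_0^{-1}\int_{u\ge0,\ T-y\le\sum u_j\le T}e^{-u_1\mathcal H_1}\cdots e^{-u_n\mathcal H_n}\Omega\,du .
$$
All semigroups involved preserve positivity, so
$$
0\le\phi_y\le\sum_{\text{orderings}}\mathcal H_0^{-1}\cdots\mathcal H_n^{-1}\Omega.
$$
Taking adjoints in Proposition 7 gives $\|\phi_y\|\lesssim\Theta(Y)$. Since $\mathcal H_0\ge1$, we also have $\|\mathcal H_0^2e^{-(\eta+y)\mathcal H_0}\|\le\eta^{-2}e^{-y}$. This proves (3.10).

*Step 2.* We prove (3.8). Take $p_0=0$ and $\chi=\chi(K,0,t)$. Since $z_j\le z_0+n+\omega(k_1)+\dots+\omega(k_j)$, formula (2.7) gives
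$$
\kappa_\Lambda(0;\emptyset,K)\le e^{t(z_0+n)}\langle\Omega,\chi\rangle.
$$
From $\chi\ge\langle\Omega,\chi\rangle\Omega$ we get $\langle\Omega,e^{-\mathcal H_0}\Omega\rangle\langle\Omega,\chi\rangle\le\|e^{-\mathcal H_0}\chi\|$. The first factor has a positive limit by (2.2). Hence (3.10) implies (3.8).

*Step 3.* We prove (3.9). Divide $[t/3,2t/3]$ into $n+1$ open intervals of length $2\eta$, so that $\eta=t/(6n+6)$. For any lifetimes in (2.7), at least one of these intervals, say $I$, contains none of the $n$ emission and absorption times. Let $A\subset K\cup K'$ be the set of bosons present during $I$. They satisfy $s_k\ge t/3$. We estimate the contribution of each pair $(I,A)$.

On $I$, the path $p=P-\check f_K-f_{K'}$ equals $p_0=P-\pi(A)$. Moving from $I$ to the right, it jumps by $-k$ for each $k\in Y_A$. Moving to the left, it does so for each $k\in Y_A'$. The jump times range freely over the respective side of $I$.

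Let $z(\sigma)$ be $z_0$ plus $\delta$ times the sum of $\langle k\rangle$ over the jumps between $I$ and $\sigma$. Then
$$
\int_0^tz\le tz_0+\delta\sum_{k\notin A}s_k\langle k\rangle+\delta t\sum_{k\in A}\langle k\rangle,\qquad\int_0^t|p|\ge t|P|-\sum_ks_k|k|.
$$
As $\omega(k)\ge|k|$, and $\theta s_k\ge2\delta t$ for $k\in A$, it follows that
$$
-\sum_ks_k\omega(k)+\int_0^t\big(z-(1-\theta)|p|\big)\le t(z_0+n)-(1-\theta)t|P|-\delta t\sum_{k\in A}|k|. \tag{3.11}
$$

In (2.7), express each $H_\Lambda(p(\sigma))$ through $\mathcal H_{p(\sigma),z(\sigma)}$. The scalar prefactor is then the exponential of the left side of (3.11). The integral of the remaining matrix element is
$$
\big\langle e^{-\eta\mathcal H_0}\chi(Y_A,p_0,T),\ e^{-\eta\mathcal H_0}\chi(Y_A',p_0,T')\big\rangle,
$$
where $T$ and $T'$ are the lengths of the two sides of $I$. By (3.10), it is $\lesssim\eta^{-4}\Theta(Y_A)\Theta(Y'_A)$. Both $\eta^{-4}$ and the number of intervals are polynomial in $n$, so (3.9) follows. ∎

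### 3.4. Proofs of the Main Results

**Proof of Theorem 1.** Formula (2.5) was proved in Section 2.5.

For the lower bound, insert Proposition 5 into (2.7). Since $\sum_ks_k\omega(k)\le C(\mathcal A_K+\mathcal A_{K'})$, Lemma 3 (2) gives
$$
\kappa(P;K,K')\gtrsim\langle P\rangle^{-C}e^{-t|P|}\,\Theta(K)\Theta(K').
$$
This implies the lower bound in (2.6).

For the upper bound, it remains to compare $\Theta(Y_A)$ with $\Theta(K)$. Put $A_1=-(K'\cap A)$ and $A_2=K\cap A$, and assign lifetimes to all elements of $K\cup A_1$. Then
$$
f_K=f_{Y_A}-f_{A_1}+f_{A_2}.
$$
We apply Proposition 5 to this decomposition and estimate $\mathcal A_{A_1}$ and $\mathcal A_{A_2}$ by Lemma 3 (3). Using $\sum_{k\in Y_A}s_k\langle k\rangle\le\mathcal A_{Y_A}$, we find
$$
e^{-\sum_{k\in K}s_k\omega(k)}Z[-f_K]\gtrsim e^{-C\mathcal A_{Y_A}}\,e^{-C\sum_{k\in A_2}s_k\langle k\rangle}\prod_{k\in A}\langle k\rangle^{-C}.
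$$
Integrate over all lifetimes in $[0,t]$. The left side becomes $t^{\#A_1}\kappa(0;\emptyset,K)$. By Lemma 3 (2) and (3.8), with a larger $C$,
$$
\Theta(Y_A)\prod_{k\in A}\langle k\rangle^{-C}\lesssim\kappa(0;\emptyset,K)\lesssim\Theta(K).
$$
The same holds for $Y_A'$ and $K'$. We insert both bounds into (3.9). The function $\langle k\rangle^{2C}e^{-\delta t|k|}$ is bounded and there are $2^n$ sets $A$, so the upper bound in (2.6) follows. ∎

**Proof of Theorem 2.** In this proof, constants may also depend on $P$ and $g$. We use the elementary identity
$$
\sum_{\text{orderings}}\prod_j(x_1+\dots+x_j)^{-1}=\prod_jx_j^{-1}\qquad(x_j>0). \tag{3.12}
$$

*Step 1.* We show that
$$
\Theta(K)\ge c^n(1/\rho)^K. \tag{3.13}
$$
By Theorem 1 with $K_0=\emptyset$, this proves that (2) implies (1).

In (sr), we have $D_j\le2\zeta_j$, so (3.13) follows from (3.12).

In (nr), fix an ordering and let $w_j=\rho(k_1)+\dots+\rho(k_j)\ge\zeta_j$. Go through $j=1,\dots,n-1$ and put $j$ into $B$ exactly if $|k_{\beta(j)+1}|+\dots+|k_j|>\sqrt{w_j}$. Then $|y_j|\le\sqrt{w_j}+|k_j|\le2\sqrt{w_j}$ for all $j$, so $D_j\le3w_j$.

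Let $b\in B$, $w=w_b>1$ and $N=b-\beta(b)$. A momentum with $|k|>w^{1/4}$ satisfies $|k|^2\le4\rho(k)/\log w$. Applying the Cauchy–Schwarz inequality to these momenta, we get
$$
\sqrt w<\sum_{\beta(b)<l\le b}|k_l|\le Nw^{1/4}+\Big(\frac{4Nw}{\log w}\Big)^{1/2}.
$$
One of the two terms on the right is at least $\sqrt w/2$, and in either case $\log w\le16N$. Hence $\prod_{b\in B}\zeta_b\le e^{16n}$. Summing over orderings with (3.12) proves (3.13).

*Step 2.* Assume (1). Choosing $\phi=\Omega$ and using Theorem 1, we obtain
$$
(g/v)^K\le C^{n+1}\Theta(K)\qquad\text{for almost every }K. \tag{3.14}
$$
For $n=1$, this gives $g/v\le C/\langle k\rangle$. This proves (2) in (sr), and on bounded sets in (nr).

In (nr), let $|k|\ge2e$ and $n=\lfloor\log(|k|/2)\rfloor$. Let $U$ be the ball of radius $|k|/2$ around $k$, and let $K\in U^n$. A sum $y$ of $l$ momenta from $U$ satisfies $\Psi(y)\ge l^2|k|^2/8$, and every cut has price at most $e^{-n}$. Summing over the lengths $n_1,\dots,n_r$ of the strings between cuts and using the multinomial theorem, we find
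$$
\Theta(K)\le n!\Big(\frac8{|k|^2}\Big)^n\sum_{r\ge1}e^{-n(r-1)}\sum_{n_1+\dots+n_r=n}\ \prod_i\frac1{(n_i!)^2}\le\frac{8^n}{n!\,|k|^{2n}}\sum_{r\ge1}\big(r^2e^{1-r}\big)^n\le\Big(\frac C{n|k|^2}\Big)^n .
$$
Take the essential supremum of (3.14) over $U^n$, and then the $n$-th root. This gives $g/v\le C/(|k|^2\log|k|)$ almost everywhere on $U$. Countably many such balls cover the complement of a bounded set, which proves (2). ∎

## Appendix A. A Weighted Resolvent Expansion

The operator $\Sigma$ below, its splitting into two parts, and the use of $\omega$ as a weight in the Cauchy–Schwarz inequality are taken from [LS19, Lam21]. We give the details because we need weights at different momenta.

**Proof of Lemma 6.** Let $z\ge\max(1/\theta,M_0)$, and assume the same of $z'$ and $z''$. We write $L,L',L''$ for $L_{p,z},L_{p',z'},L_{p'',z''}$, and put $a=a(v_\Lambda)$ and $h=1+H_f$. By (3.6), each of $L,L',L''$ is bounded below by $1$ and by $\theta h$. With $y=p-\pi(K)$, we also have
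$$
L(K\cup q)\ge\theta\big(\Psi(y-q)+\omega(q)+h(K)\big).
$$
Consequently, uniformly in $p$, $z$ and $K$,
$$
\int\frac{v(q)^2\,dq}{L(K\cup q)^{2\gamma}}\le C,\qquad\int\frac{v(q)^2\,dq}{\omega(q)L(K\cup q)}\le C\,h(K)^{-1/2}. \tag{A.1}
$$
In (nr), drop $\omega(q)$ from the lower bound on $L$, use $\omega\ge|q|$ elsewhere, and reduce to $y=0$ by the Hardy–Littlewood rearrangement inequality. In (sr), drop $\Psi$ and use that $\omega^{-1-2\gamma}$ and $\omega^{-5/2}$ are integrable.

*Step 1.* By the Cauchy–Schwarz inequality,
$$
|(a\psi)(K)|^2\le\int\frac{v(q)^2h(K\cup q)}{\omega(q)L(K\cup q)^{2\gamma}}\,dq\ \int\frac{\omega(q)}{h(K\cup q)}\,|(L^\gamma\psi)(K\cup q)|^2\,dq.
$$
The first factor is at most $Ch(K)^{1/2}$, by (A.1) and $h(K\cup q)=h(K)+\omega(q)$. By (2.1), the $K$-integral of the second is at most $\|L^\gamma\psi\|^2$. Thus
$$
\|h^{-1/4}aL^{-\gamma}\|\le C, \tag{A.2}
$$
and the same holds with $L'$ or $L''$ in place of $L$.

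*Step 2.* Let $\Sigma=aL^{-1}a^\dagger+E_\Lambda$, which is bounded since $\Lambda<\infty$. We have $\Sigma=\Sigma_{\rm d}+\Sigma_{\rm od}$, where $\Sigma_{\rm d}$ multiplies by
$$
\Sigma_{\rm d}(K)=\int v_\Lambda(q)^2\Big(\frac1{L(K\cup q)}-\frac1{\Psi(q)+\omega(q)}\Big)dq
$$
and
$$
\langle\phi,\Sigma_{\rm od}\psi\rangle=\iiint\overline{\phi(K\cup q)}\,\frac{v_\Lambda(q)v_\Lambda(q')}{L(K\cup q\cup q')}\,\psi(K\cup q')\,dq\,dq'\,dK.
$$

For $\Sigma_{\rm od}$, apply the Cauchy–Schwarz inequality with the factor $v(q')\sqrt{\omega(q)/\omega(q')}$ attached to $\phi$ and the symmetric factor attached to $\psi$. Then (A.1) and (2.1) give
$$
\|h^{-1/4}\Sigma_{\rm od}h^{-1/4}\|\le C. \tag{A.3}
$$

For $\Sigma_{\rm d}$, let $\ell=\Psi(y)+\omega(K)+z$, so that $\max(1,|y|,|p|)\le\ell\le L(K)/\theta$. On $|q|\le2\ell$, each of the two terms contributes at most $C\log(1+\ell)$, by the same reductions as for (A.1). On $|q|>2\ell$, we compare the two denominators.

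- In (nr), both are at least $c|q|^2$, and they differ by at most $C\ell|q|$.
- In (sr), both are at least $c|q|$, and they differ by at most $C\ell$.

In either case the integrand is at most $C\ell|q|^{-d-1}$ in modulus, so this region contributes at most $C$. Hence $|\Sigma_{\rm d}|\le C\log(1+L)$.

The assumptions on $p''$ and $z''$, together with (2.3) and (3.6), imply $L\le C(L'')^2$. Therefore
$$
|\Sigma_{\rm d}|\le C\min(L,L'')^{1/4}. \tag{A.4}
$$

*Step 3.* We assign a left and a right exponent $(e_-,e_+)$ to each of the letters $a,a^\dagger,\Sigma$:
$$
a:\ (\tfrac14,\gamma),\qquad a^\dagger:\ (\gamma,\tfrac14),\qquad\Sigma:\ (\tfrac14,\tfrac14).
$$
By (A.2)–(A.4), every letter $V$ satisfies
$$
\|\tilde L^{-e_-(V)}\,V\,\hat L^{-e_+(V)}\|\le C\qquad\text{for }\tilde L\in\{L,L''\},\ \hat L\in\{L,L'\}.
$$

Let $\mathcal T$ be the sum of all words $V_1L^{-1}V_2\cdots L^{-1}V_r$, $r\ge1$, in which no letter $a$ is directly followed by $a^\dagger$. Neighbouring letters in such a word satisfy
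$$
e_+(V_i)+e_-(V_{i+1})\le\gamma+\tfrac14\le\tfrac78 .
$$
Each inner resolvent thus leaves a spare factor of norm at most $(\theta z)^{-1/8}$. In a one-letter word, one of the outer exponents is $\frac14$, which leaves a spare factor of norm at most $(\theta z')^{-1/8}$. Hence, for $z_0$ large enough,
$$
\|(L'')^{-\gamma}\mathcal T(L')^{-\gamma}\|\le3C(\theta z')^{-1/8}+\sum_{r\ge2}(3C)^r(\theta z)^{-(r-1)/8}\le C'(z')^{-1/8},
$$
and the series converges absolutely.

*Step 4.* It remains to identify $G=L^{-1}+L^{-1}\mathcal TL^{-1}$ with the resolvent. The operators $L^{-1}a$ and $L^{-1}a^\dagger$ have bounded extensions. Sorting the words by their first letter gives
$$
G=L^{-1}+L^{-1}a^\dagger G+L^{-1}\Sigma G+L^{-1}a\,(G-L^{-1}a^\dagger G)=L^{-1}+L^{-1}(a+a^\dagger+E_\Lambda)G.
$$
Thus $\langle\mathcal H_{p,z}\phi,G\psi\rangle=\langle\phi,\psi\rangle$ for all $\phi$ in the domain of $L$. Since $\mathcal H_{p,z}$ is selfadjoint on this domain, it is invertible with inverse $G$. This holds for every $z\ge z_0$, so $\mathcal H_{p,z_0}\ge0$. Replacing $z_0$ by $z_0+1$ completes the proof. ∎
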